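\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\gb}{\beta}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gL}{\Lambda}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\rf}{{\rm f}}
\newcommand{\rw}{{\rm w}}

\title[Uniqueness of the FK measure]{A short proof of the uniqueness\\
of the FK measure for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bodineau and Raoufi that the free
and wired FK measures of a finite range Ising ferromagnet on $\bbZ^d$
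coincide. The proof compares three double random currents. Their finite
clusters express a combination of the three percolation probabilities as a
sum of squares, and uniqueness of the infinite cluster shows that this
combination is at most zero. The argument holds at every temperature. It
uses no renormalization and no analysis of the ends of the infinite cluster.
\end{abstract}

\maketitle

\section{Introduction}

Below the critical temperature, the Ising model has two distinct pure
phases $\mu^+_\gb$ and $\mu^-_\gb$. For the planar nearest neighbor model,
every Gibbs state is a mixture of these two \cite{A1,Hig}, whereas in
dimension three there are also states with a rigid interface \cite{D}.
Whether any other \emph{translation invariant} state exists was a long
standing question. Gallavotti and Miracle-Sol\'e \cite{GM} excluded this at
low temperature. Lebowitz \cite{Leb} excluded it outside a countable set of
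temperatures by means of the convexity of the pressure, and Grimmett
\cite{G1} developed the corresponding theory for FK percolation. After these
works, it remained to show that the free and wired FK measures have the same
percolation probability.

\medskip

Two methods are known for this last step. Bodineau \cite{Bo2} settled it for
finite range interactions and $\gb\neq\gb_c$, by comparing the free measure
with a small boundary field. His proof rests on slab percolation \cite{Bo1},
on Pisztora's coarse graining \cite{P}, and on the fact that any positive
boundary field selects the plus phase. The recent quantitative results of
\cite{GPPS} also start from \cite{Bo1}.

The second method, which is the closest to ours, is due to Raoufi \cite{R}.
It covers all temperatures, and more generally summable interactions on
amenable transitive graphs. He works with the sum of a free and a wired
random current, which Aizenman, Duminil-Copin and Sidoravicius \cite{ADS}
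constructed in infinite volume and showed to have at most one infinite
cluster. If the two FK measures differed, single bonds would cut this cluster
into two infinite parts. The main work in \cite{R} is to rule this out,
through a study of the ends of the cluster and of the number of disjoint
paths between distant sites. Hansen and Klausen \cite{HK} have since proved
that the cluster has one end, but for the free--wired current their proof
uses Raoufi's theorem.

\medskip

In this paper we show that this geometric analysis is unnecessary: the
uniqueness of the infinite cluster is already enough. Let
$\theta^{\rf\rf},\theta^{\rf\rw},\theta^{\rw\rw}$ be the percolation
probabilities of the free--free, free--wired and wired--wired double
currents. Summing over the possible finite clusters $C$ of the origin gives
\begin{equation}
\label{eq: squares}
2\theta^{\rf\rw}-\theta^{\rf\rf}-\theta^{\rw\rw}
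=\sum_{C} W(C)\,\big(\varphi^\rf(C)-\varphi^\rw(C)\big)^2 ,
\end{equation}
where $W(C)>0$, and $\varphi^\rf(C),\varphi^\rw(C)$ are the free and wired FK
probabilities that all the bonds touching $C$ are closed. On the other hand,
the switching lemma and the uniqueness of the infinite cluster give
\begin{equation}
\label{eq: mean}
\theta^{\rf\rw}\leq\sqrt{\theta^{\rf\rf}\,\theta^{\rw\rw}} .
\end{equation}
Hence every square in \eqref{eq: squares} vanishes.

The ingredients are not new. The switching lemma and the factorization of
currents along the boundary of a cluster are classical \cite{GHS,A2}, and
\eqref{eq: mean} is a variant of the bound on $\theta^{\rf\rw}$ by the long
range order parameter in \cite{ADS}. Our contribution is the identity
\eqref{eq: squares} and its combination with \eqref{eq: mean}. Everything we
need about currents is proved below. The only external inputs are three
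classical facts, stated in Subsection \ref{subsec: FK}.

\section{Notation and Results}

\subsection{The Ising model}

Fix $\gb>0$ and couplings $J:\bbZ^d\to[0,\infty)$ with $J(x)=J(-x)$, and
$J(x)=0$ for $\|x\|\geq R$. A bond is an unordered pair $e=(i,j)$ of distinct
sites with $J(i-j)>0$, and $\bbE$ is the set of bonds. We write
$K_e=\gb J(i-j)$ and $K(F)=\sum_{e\in F}K_e$. For $\gL\subset\bbZ^d$, let
$\bbE^\rf_\gL$ be the set of bonds with both endpoints in $\gL$, and
$\bbE^\rw_\gL$ the set of bonds with at least one endpoint in $\gL$.

Boundary conditions on $\gL_N=\{-N,\dots,N\}^d$ are encoded by two finite
graphs. The free graph is $G^\rf_N=(\gL_N,\bbE^\rf_{\gL_N})$. The wired graph
$G^\rw_N$ has bond set $\bbE^\rw_{\gL_N}$, with all the endpoints outside
$\gL_N$ merged into one vertex (parallel bonds are kept). Thus $G^\rf_N$ is a
subgraph of $G^\rw_N$.

On a finite graph $G=(V,E)$, the Ising measure $\langle\cdot\rangle_G$ gives
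to $\gs\in\{\pm1\}^V$ a probability proportional to
$\exp\big(\sum_{e=(i,j)\in E}K_e\gs_i\gs_j\big)$. The pure phases
$\mu^\pm_\gb$ are the limits of the measures on $G^\rw_N$ with the merged
spin fixed to $\pm1$, and $\gb_c=\inf\{\gb:\ \mu^+_\gb(\gs_0)>0\}$.

\subsection{The random cluster measure}
\label{subsec: FK}

In a configuration $\go\in\{0,1\}^\bbE$, the bond $e$ is open if $\go_e=1$
and closed otherwise. A configuration on a subset of $\bbE$ is extended by
$0$. We denote by $\cC_x\subset\bbZ^d$ the open cluster of $x$, and write
$x\lra y$ if $y\in\cC_x$ and $x\lra\infty$ if $\cC_x$ is infinite. The event
$\{x\lra y\text{ in }G\}$ requires an open path in the graph $G$. For
$G=G^\rw_N$, this path may go through the merged vertex.

An event is local if it depends on finitely many bonds. For finite
$F\subset\bbE$, set
\[
\cD_F=\{\go_e=0\ \text{ for all } e\in F\}.
\]
By inclusion--exclusion, the indicator of any local event is a finite linear
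combination of indicators of events $\cD_F$. A translation invariant measure
$P$ is mixing if $P(A\cap(B+x))\to P(A)P(B)$ as $\|x\|\to\infty$, for all
events $A,B$. By linearity and approximation by local events, it is enough to
check this for $A=\cD_F$ and $B=\cD_{F'}$.

The FK measure on a finite graph $G=(V,E)$ is
\begin{equation}
\label{eq: FK}
\Phi_G(\go)=\frac1{Y_G}\,2^{c(\go)}\prod_{e\in E}p_e^{\go_e}(1-p_e)^{1-\go_e},
\qquad p_e=1-\exp(-2K_e),
\end{equation}
where $c(\go)$ is the number of open clusters in $G$ and $Y_G$ is the
normalization. Given all the other bonds, $e$ is closed with probability at
least $1-p_e$. Conditioning on $\cD_F$ gives the FK measure on the graph
$G\setminus F$ obtained by deleting $F$. We abbreviate $\Phi_{G^a_N}$ to
$\Phi^a_N$, for $a\in\{\rf,\rw\}$.

\medskip

We will use the following classical facts.

\smallskip
\noindent{\bf (F1)} \emph{FKG inequality} \cite[Chapter 3]{G2}. On any finite
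graph, $\Phi_G(A\cap B)\geq\Phi_G(A)\Phi_G(B)$ for decreasing events $A,B$.

\smallskip
\noindent{\bf (F2)} \emph{Thermodynamic limit} \cite[Chapter 4]{G2}. For
$a\in\{\rf,\rw\}$, the measures $\Phi^a_N$ converge on local events to a
measure $\Phi^a$, which is translation invariant and mixing. The limit is the
same for any sequence of finite sets increasing to $\bbZ^d$.\footnote{The
proofs in \cite{G2} are written for nearest neighbors, but they use only
monotonicity. We recall the one for mixing. Let $A=\cD_F$ and $B=\cD_{F'}$.
For $n$ large and then $\|x\|$ large, the FKG inequality and the comparison of
boundary conditions give $\Phi^\rf(A)\leq\Phi^\rf(A\,|\,B+x)\leq\Phi^\rf_n(A)$,
and the last term tends to $\Phi^\rf(A)$. For $\Phi^\rw$, argue in the same
way with the complements of $A$ and $B$.}

\smallskip
\noindent{\bf (F3)} \emph{The Burton--Keane theorem} \cite{BK}, in the form
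of \cite{GKN}. Suppose that the graph $(\bbZ^d,\bbE)$ is connected. Let $P$ be
a translation invariant probability measure on $\{0,1\}^\bbE$ such that
$P\big(\go_e=1\,|\,(\go_{e'})_{e'\neq e}\big)>0$ almost surely, for every bond
$e$. Then $P$-almost surely there is at most one infinite cluster.

\subsection{Results and consequences}

We will prove the following statement.

\begin{thm}
\label{thm: main}
For every $\gb>0$, one has $\Phi^\rf=\Phi^\rw$. In particular
\begin{equation}
\label{eq: main}
\Phi^\rf(0\lra\infty)=\Phi^\rw(0\lra\infty).
\end{equation}
\end{thm}

The main theorem of \cite{Bo2} is \eqref{eq: main} for $\gb\neq\gb_c$. Before
turning to the proof, we recall the three applications given there.

\medskip
\noindent$\bullet$ {\bf Continuity of the magnetization.}
As functions of $\gb$, the right side of \eqref{eq: main} is right continuous
and the left side is left continuous away from $\gb_c$
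\cite[Theorem 5.2]{G1}. Therefore $\mu^+_\gb(\gs_0)=\Phi^\rw(0\lra\infty)$ is
continuous at every $\gb\neq\gb_c$.

\medskip
\noindent$\bullet$ {\bf Translation invariant states.}
For a bond $e=(i,j)$ one has
$\Phi_G(\go_e=1)=\frac12p_e\big(1+\langle\gs_i\gs_j\rangle_G\big)$. Hence the
free state and $\mu^+_\gb$ have the same correlation on every bond. When
$(\bbZ^d,\bbE)$ is connected, Lebowitz \cite{Leb} showed that this forces
every translation invariant Gibbs state to be a mixture of $\mu^+_\gb$ and
$\mu^-_\gb$.

\medskip
\noindent$\bullet$ {\bf Coarse graining.}
The renormalization scheme of \cite{P} assumes slab percolation and
$\Phi^\rf=\Phi^\rw$. By \cite{Bo1} and Theorem \ref{thm: main}, it is
available for all $\gb>\gb_c$.

\section{Proof of Theorem \ref{thm: main}}

We first define the three double currents (Subsection
\ref{subsec: currents}). We then derive \eqref{eq: squares} from their finite
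clusters (Subsection \ref{subsec: finite}) and \eqref{eq: mean} from their
infinite clusters (Subsection \ref{subsec: infinite}). The two relations are
combined in Subsection \ref{subsec: conclusion}.

We may assume that $(\bbZ^d,\bbE)$ is connected. Indeed, its components are
the cosets of the subgroup $H$ generated by the support of $J$, and $\Phi^a$
is a product over these cosets of copies of the corresponding measure on $H$.
Either $H=\{0\}$ and there is nothing to prove, or $H$ is isomorphic to some
$\bbZ^{d'}$, on which $J$ has finite range and defines a connected graph.

\subsection{Random currents}
\label{subsec: currents}

A current on a finite graph $G=(V,E)$ is a function $n:E\to\{0,1,2,\dots\}$.
Its sources are the vertices $i$ for which $\sum_{e\ni i}n_e$ is odd, and
$\partial n$ is the set of sources. For $A\subset V$, put
\[
w(n)=\prod_{e\in E}\frac{K_e^{n_e}}{n_e!},
\qquad
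Z_G(A)=\sum_{\partial n=A}w(n).
\]
Expanding the exponentials and summing over the spins gives
\begin{equation}
\label{eq: expansion}
\sum_{\gs\in\{\pm1\}^V}\ \prod_{i\in A}\gs_i
\prod_{e=(i,j)\in E}\exp(K_e\gs_i\gs_j)=2^{|V|}Z_G(A).
\end{equation}
In particular $\langle\gs_x\gs_y\rangle_G=Z_G(\{x,y\})/Z_G(\emptyset)$ for
$x\neq y$.

\begin{defi}
Let $a,b\in\{\rf,\rw\}$. Take independent sourceless currents $n$ on $G^a_N$
and $n'$ on $G^b_N$, each with probability proportional to $w$, and extend
them by $0$ to $\bbE$. Declare $e$ open if $n_e+n'_e>0$. The law of the
resulting configuration is denoted by $\bbP^{ab}_N$.
\end{defi}

\begin{pro}
\label{prop: limit}
The measures $\bbP^{ab}_N$ converge on local events to a measure $\bbP^{ab}$,
which satisfies
\begin{equation}
\label{eq: closed}
\bbP^{ab}(\cD_F)=\exp\big(2K(F)\big)\,\Phi^a(\cD_F)\,\Phi^b(\cD_F)
\end{equation}
for all finite $F\subset\bbE$. This measure is translation invariant and
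mixing, and it has almost surely at most one infinite cluster.
\end{pro}

These properties are known: see \cite{ADS}, and \cite{LW} for the coupling
behind \eqref{eq: closed}. A short proof is given in Section
\ref{sec: proof}. We set
\[
\theta^{ab}=\bbP^{ab}(0\lra\infty).
\]

\subsection{Finite clusters}
\label{subsec: finite}

Let $\cS$ be the collection of finite sets $C\ni0$ for which the graph
$(C,\bbE^\rf_C)$ is connected. For $C\in\cS$, define
\[
\varphi^a(C)=\Phi^a\big(\cD_{\bbE^\rw_C}\big).
\]

\begin{pro}
\label{prop: finite}
There are constants $W(C)\in(0,\infty)$ such that, for all
$a,b\in\{\rf,\rw\}$,
\begin{equation}
\label{eq: Gram}
1-\theta^{ab}=\sum_{C\in\cS}W(C)\,\varphi^a(C)\,\varphi^b(C).
\end{equation}
Consequently, \eqref{eq: squares} holds.
\end{pro}

\begin{proof}
Fix $C\in\cS$, and take $N$ so large that $\bbE^\rw_C\subset\bbE^\rf_{\gL_N}$.
The event $\{\cC_0=C\}$ means that both currents vanish on
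$\bbE^\rw_C\setminus\bbE^\rf_C$ and that the open bonds of $\bbE^\rf_C$
connect $C$. A current which vanishes on $\bbE^\rw_C\setminus\bbE^\rf_C$ is
sourceless if and only if its parts inside and outside $C$ are both
sourceless, and its weight is the product of the weights of these parts.
Summing separately over the inner and the outer parts, we get
\[
\bbP^{ab}_N(\cC_0=C)=U(C)\;\bbP^{ab}_N\big(\cD_{\bbE^\rw_C}\big).
\]
Here $U(C)$ is the sum of $w(n)w(n')$ over the pairs of sourceless currents
on $(C,\bbE^\rf_C)$ whose sum connects $C$. It is finite and does not depend
on $a$, $b$ or $N$. It is positive, because the pair $n\equiv2$, $n'\equiv0$
contributes.

Both events are local, so we may let $N\to\infty$. By \eqref{eq: closed},
\[
\bbP^{ab}(\cC_0=C)=W(C)\,\varphi^a(C)\,\varphi^b(C),
\qquad W(C)=U(C)\exp\big(2K(\bbE^\rw_C)\big).
\]
Summing over $C$ gives \eqref{eq: Gram}. To obtain \eqref{eq: squares}, apply
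\eqref{eq: Gram} to each term of
$(1-\theta^{\rf\rf})+(1-\theta^{\rw\rw})-2(1-\theta^{\rf\rw})$.
\end{proof}

\subsection{Infinite clusters}
\label{subsec: infinite}

We need one case of the switching lemma \cite{GHS,A2,ADS}. For
$ab\in\{\rf\rf,\rf\rw,\rw\rw\}$ and $x\in\gL_N\setminus\{0\}$,
\begin{equation}
\label{eq: switching}
\bbP^{ab}_N\big(0\lra x\text{ in }G^a_N\big)
=\langle\gs_0\gs_x\rangle_{G^a_N}\,\langle\gs_0\gs_x\rangle_{G^b_N}.
\end{equation}
Let us recall the proof. Fix a sourceless current $m$ on $G^b_N$, and form a
multigraph by taking $m_e$ copies of each bond $e$ of the subgraph $G^a_N$.
If $n+n'=m$, then $w(n)w(n')=w(m)\prod_e\binom{m_e}{n_e}$. Hence the pairs of
currents $n$ on $G^a_N$ and $n'$ on $G^b_N$ with $n+n'=m$ and
$\partial n=\partial n'=A$ have total weight $w(m)\,s(A)$, where $s(A)$ counts
the sets of edges of the multigraph whose odd degree vertices are exactly
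those of $A$. If the multigraph has no path from $0$ to $x$, then
$s(\{0,x\})=0$. Otherwise, taking the symmetric difference with such a path
shows that $s(\{0,x\})=s(\emptyset)$. Summing over $m$ and dividing by
$Z_{G^a_N}(\emptyset)Z_{G^b_N}(\emptyset)$ gives \eqref{eq: switching}.

\begin{pro}
\label{prop: infinite}
One has $(\theta^{\rf\rw})^2\leq\theta^{\rf\rf}\,\theta^{\rw\rw}$.
\end{pro}

\begin{proof}
The three cases of \eqref{eq: switching} imply
\begin{equation}
\label{eq: three}
\bbP^{\rf\rw}_N\big(0\lra x\text{ in }G^\rf_N\big)^2
=\bbP^{\rf\rf}_N\big(0\lra x\text{ in }G^\rf_N\big)\;
\bbP^{\rw\rw}_N\big(0\lra x\text{ in }G^\rw_N\big).
\end{equation}
To pass to the limit, fix $k\geq1$ and consider the local events
$\cL_y=\{|\cC_y|\geq k\}$. Let $\|x\|\geq kR$, and let $N$ be so large that
$0$ and $x$ are at distance at least $kR$ from $\gL_N^c$. If $0\lra x$ in
$G^\rf_N$ or in $G^\rw_N$, then the cluster of each of these two sites
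contains the other site or leaves $\gL_N$. Since bonds are shorter than $R$,
the event $\cL_0\cap\cL_x$ occurs. Thus, for $M\leq N$, \eqref{eq: three}
yields
\[
\bbP^{\rf\rw}_N\big(0\lra x\text{ in }G^\rf_M\big)^2
\leq\bbP^{\rf\rf}_N(\cL_0\cap\cL_x)\;\bbP^{\rw\rw}_N(\cL_0\cap\cL_x).
\]
All these events are local. Let $N\to\infty$ and then $M\to\infty$. Since
$\bbP^{\rf\rw}$ has at most one infinite cluster, we obtain
\begin{align*}
\bbP^{\rf\rw}(0\lra\infty,\ x\lra\infty)^2
&\leq\bbP^{\rf\rw}(0\lra x)^2\\
&\leq\bbP^{\rf\rf}(\cL_0\cap\cL_x)\;\bbP^{\rw\rw}(\cL_0\cap\cL_x).
\end{align*}
The three measures are mixing, so letting $\|x\|\to\infty$ gives
\[
(\theta^{\rf\rw})^4\leq\bbP^{\rf\rf}(\cL_0)^2\;\bbP^{\rw\rw}(\cL_0)^2 .
\]
Finally, $\cL_0$ decreases to $\{0\lra\infty\}$ as $k\to\infty$.
\end{proof}

\subsection{Conclusion}
\label{subsec: conclusion}

By Propositions \ref{prop: finite} and \ref{prop: infinite},
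\[
\sum_{C\in\cS}W(C)\big(\varphi^\rf(C)-\varphi^\rw(C)\big)^2
\leq2\sqrt{\theta^{\rf\rf}\theta^{\rw\rw}}-\theta^{\rf\rf}-\theta^{\rw\rw}
\leq0 .
\]
Hence $\varphi^\rf(C)=\varphi^\rw(C)$ for every $C\in\cS$.

Now let $F$ be any finite set of bonds. As $(\bbZ^d,\bbE)$ is connected,
there is $C\in\cS$ with $F\subset\bbE^\rw_C$, and then
\begin{equation}
\label{eq: product}
0<\varphi^a(C)=\Phi^a(\cD_F)\;\Phi^a\big(\cD_{\bbE^\rw_C}\,\big|\,\cD_F\big).
\end{equation}
The measure $\Phi^\rf_N$ is $\Phi^\rw_N$ conditioned on the decreasing event
that all the bonds at the merged vertex are closed. Apply (F1) on $G^\rw_N$
and on $G^\rw_N\setminus F$, and let $N\to\infty$. This shows that each of
the two factors in \eqref{eq: product} is at least as large for $a=\rf$ as
for $a=\rw$. The two products are equal and positive, so
$\Phi^\rf(\cD_F)=\Phi^\rw(\cD_F)$. These probabilities determine the
measures, and therefore $\Phi^\rf=\Phi^\rw$.
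\qed

\section{Proof of Proposition \ref{prop: limit}}
\label{sec: proof}

\noindent{\it Convergence and proof of \eqref{eq: closed}.}

Let $G=(V,E)$ be a finite graph. The factor $2^{c(\go)}$ in \eqref{eq: FK}
counts the spin configurations which are constant on the clusters of $\go$.
Summing first over $\go$ and using \eqref{eq: expansion}, we find
\[
Y_G=\sum_{\gs}\prod_{e=(i,j)\in E}
\big(1-p_e+p_e{\bf 1}_{\{\gs_i=\gs_j\}}\big)
=\exp\big(-K(E)\big)\,2^{|V|}Z_G(\emptyset).
\]
Therefore, for $F\subset E$,
\[
\Phi_G(\cD_F)=\exp\big(-2K(F)\big)\frac{Y_{G\setminus F}}{Y_G}
=\exp\big(-K(F)\big)\frac{Z_{G\setminus F}(\emptyset)}{Z_G(\emptyset)} .
\]
The last ratio is the probability that a sourceless current on $G$ vanishes
on $F$. As the two currents are independent, we get for
$F\subset\bbE^\rf_{\gL_N}$
\[
\bbP^{ab}_N(\cD_F)=\exp\big(2K(F)\big)\,\Phi^a_N(\cD_F)\,\Phi^b_N(\cD_F).
\]
By (F2) the right side converges for every finite $F$. Hence the
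probabilities of all local events converge, and their limits define a
probability measure $\bbP^{ab}$ satisfying \eqref{eq: closed}.

\medskip
\noindent{\it Invariance and mixing.}

Both properties pass from $\Phi^a$ and $\Phi^b$ to $\bbP^{ab}$ through
\eqref{eq: closed}. For mixing, apply this formula to $F\cup(F'+x)$, and note
that $K\big(F\cup(F'+x)\big)=K(F)+K(F')$ when $\|x\|$ is large.

\medskip
\noindent{\it Uniqueness of the infinite cluster.}

Fix a bond $e\in\bbE^\rf_{\gL_N}$. On the pairs of currents with
$n_e=n'_e=0$, change $n_e$ to $2$. This map is injective, creates no source,
and multiplies the weight by $K_e^2/2$. Thus, for every local event $A$ which
does not depend on $\go_e$,
\[
\bbP^{ab}_N\big(A\cap\{\go_e=1\}\big)\geq
\frac{K_e^2}{2}\;\bbP^{ab}_N\big(A\cap\{\go_e=0\}\big).
\]
This inequality passes to the limit $N\to\infty$, and then, by the monotone
class theorem, to all events $A$ which do not depend on $\go_e$. Hence
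$\bbP^{ab}\big(\go_e=1\,|\,(\go_{e'})_{e'\neq e}\big)\geq K_e^2/(2+K_e^2)$
almost surely, and (F3) applies.
\qed

\end{document}
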